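# Vichery's homological subdifferential via half-open slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vichery defined a subdifferential of a continuous function through the microsupport of its epigraph, and proved that it satisfies the axioms of a subdifferential. We give a short proof that starts from the definition and uses no theorem of microlocal sheaf theory. It rests on one lemma: the subdifferential of $f$ is detected by the compactly supported cohomology of the sets $\{\phi<f\le\psi\}$. The same lemma gives Vichery's approximation theorem, sum rule and Leibniz rule.

## 1. The theorem

Fix a nonzero commutative ring $\mathbf k$ of finite global dimension. Cohomology means sheaf cohomology with coefficients in $\mathbf k$. For the spaces considered here it agrees with Čech cohomology.

Let $f$ be a continuous function on a manifold $X$, with epigraph $E=\{(x,t):f(x)\le t\}$. The microsupport $SS(\mathbf k_E)$ is the closure of the set of covectors $(z,d\Phi(z))$ such that $\Phi$ is $C^1$ near $z\in X\times\mathbb R$, $\Phi(z)=0$, and the graded group

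$$\varinjlim_{N\ni z}H^*\bigl(N\cap E,\;N\cap E\cap\{\Phi<0\}\bigr)\tag{$*$}$$

is nonzero. This is the definition in [KS, §5.1], since $(*)$ is the cohomology of $(R\Gamma_{\{\Phi\ge0\}}\mathbf k_E)_z$. The *homological subdifferential* [V, Def. 3.4] is

$$\partial f=\{(x,\xi):(x,t;-\xi,1)\in SS(\mathbf k_E)\text{ for some }t\},\qquad \partial f(x)=\partial f\cap T_x^*X.$$

**Theorem** ([V, Def. 3.8 and Thm. 3.9]). *For continuous functions, $\partial f$ is closed in $T^*X$ and the following hold.*

- **(1)** *If $x$ is not in the domain of $f$, then $\partial f(x)=\emptyset$.*
- **(2)** *If $f=g$ near $x$, then $\partial f(x)=\partial g(x)$.*
- **(3a)** *If $f$ is convex on $\mathbb R^n$, then $\partial f(x)=\{\xi: \xi(v)\le f(x+v)-f(x)\text{ for all }v\}$. This is the set of $\xi$ for which $(-\xi,1)$ lies in the dual cone of $E$ at $(x,f(x))$.*
- **(3b)** *If $f$ is strictly differentiable at $x$, then $\partial f(x)=\{df(x)\}$.*
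- **(4)** *If $f$ has a local minimum at $x$, then $0\in\partial f(x)$.*
- **(5a)** *If $g(x)=\lambda f(Ax+b)+l(x)+\alpha$, with $\lambda\ne0$, $l$ linear and $A$ a linear surjection, then $\partial g(x)=\lambda\,\partial f(Ax+b)\circ A+l$.*
- **(5b)** *If $f(x,y)=g(x)+h(y)$, then $\partial f\subset\partial g\times\partial h$.*
- **(6)** *If $f$ is $\kappa$-Lipschitz for a Riemannian metric, then $\|\xi\|\le\kappa$ for all $\xi\in\partial f(x)$.*

In [V], item (5a) is printed for all real $\lambda$ and all square matrices $A$, although the argument given there needs $A$ invertible. The identity can fail when $\lambda=0$ or $A$ is singular. Section 5 gives counterexamples, and proves the inclusion that survives in those cases for Lipschitz functions.

### Previous work

The only proof of the whole theorem that I know is Vichery's. It imports four results of Kashiwara and Schapira [KS]:

- the microsupport of a convex set, for (3a);
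- the behaviour of the microsupport under Verdier duality for cohomologically constructible sheaves, for $\lambda<0$ in (5a);
- the microsupport estimates for external products and proper direct images, for (5b);
- the conormal cone estimate, for (6).

For (3b) it refers to Ioffe's axiomatic theory [I].

Later work supplies related tools. Jubin [J] gave direct proofs of the tangent cone bounds on the microsupport of a closed set. Guillermou and Viterbo [GV, Lemmas 3.2 and 3.3] characterized the microsupport of a sheaf by vanishing on "lenses", using the non-characteristic deformation lemma [KS, Prop. 2.7.2]. Zhang [Z] used lenses to prove microsupport estimates. In [AGHIV], $\partial f$ is identified with the $\gamma$-support of the graph of $df$.

### What is new

The contribution is the proof. All the imported results are replaced by Lemma 1, which is proved in full from four textbook facts of algebraic topology. There are two simplifications.

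1. The lens criterion and the symmetry $\partial(-f)=-\partial f$ are proved together, in one cycle of two implications. No constructibility or biduality is needed.
2. The upper bounds in (3), (5b) and (6) all come from one observation: a space has no compactly supported cohomology if the fibres of some projection have none.

Lemma 1 is a version for functions of the criterion in [GV], and I keep the word "lens". Its first step is a stripped-down form of the continuity argument behind the deformation lemma. That lemma is not assumed.

## 2. Preliminaries

Call a locally compact space *null* if $H_c^*$ vanishes in every degree. The empty set and a half-open interval are null. We use the following standard facts. All spaces are locally closed subsets of Euclidean spaces.

**(F1) Continuity** [S, §6.6]. Consider closed pairs $(K,L)$ in a space, with $K\setminus L$ contained in a fixed compact set. Then $H^*(K,L)=H_c^*(K\setminus L)$. For a decreasing sequence of such pairs, the cohomology of the intersection is $\varinjlim H^*(K_i,L_i)$. (Intersecting with the compact set reduces this to compact pairs.)

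**(F2) Milnor's sequence** [M; see also KS, §2.7]. If $(U,U')$ is the union of an increasing sequence of open pairs $(U_i,U_i')$, there is an exact sequence
$$0\to{\varprojlim}^1H^{q-1}(U_i,U_i')\to H^q(U,U')\to\varprojlim H^q(U_i,U'_i)\to0.$$

**(F3) Fibres.** If all fibres of a continuous map $S\to Y$ are null, then $S$ is null. This is the Leray spectral sequence with compact supports, or proper base change [KS, Prop. 2.6.7].

**(F4) Poincaré duality** [H, Thm. 3.35]. If $U'\subset U$ are open in $\mathbb R^n$ and $U\setminus U'$ is null, then $H^*(U,U')=0$. Indeed, $H_c^*(U')\to H_c^*(U)$ is an isomorphism, so $H_*(U,U';\mathbf k)=0$ by duality. The relative chain complex is free and bounded below, hence contractible.

### Unwinding the definition

Call $x$ *regular* for a continuous function $u$ if
$$\varinjlim_{N\ni x}H^*\bigl(N,\;N\cap\{u<u(x)\}\bigr)=0,$$
and *singular* otherwise. Then

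$$\partial f=\text{closure of }\{(x,d\phi(x)):\ \phi\text{ is }C^1\text{ near }x,\ x\text{ is singular for }f-\phi\}.\tag{D}$$

This reformulation is [V, Prop. 3.7]. We include a proof.

Only test functions with $\partial_t\Phi(z)>0$ matter in $(*)$. By the implicit function theorem, $\{\Phi<0\}=\{(y,t):t<\phi(y)\}$ near $z=(x,\phi(x))$, and $d\Phi(z)$ is a positive multiple of $(-d\phi(x),1)$. Every $\phi$ arises in this way. Use the neighbourhoods $N=\{y\in B,\ |t-\phi(y)|<\varepsilon\}$, where $B$ is a small ball about $x$.

- If $\phi(x)\ne f(x)$, then for small $N$ the two spaces in $(*)$ are both empty or both contractible. So $(*)$ vanishes.
- If $\phi(x)=f(x)$, take $B$ so small that $|f-\phi|<\varepsilon$ on it. The pair in $(*)$ slides vertically down onto the graph of $f$ over $(B,B\cap\{f<\phi\})$. So $(*)$ is nonzero exactly when $x$ is singular for $f-\phi$.

The graph of $f$ is closed and projects homeomorphically onto $X$, so taking closures gives (D).

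Several properties are immediate from (D). The set $\partial f$ is closed, depends locally on $f$, and is natural under diffeomorphisms. Moreover,

$$\partial(\lambda f+\theta)(x)=\lambda\,\partial f(x)+d\theta(x)\qquad(\lambda>0,\ \theta\in C^1).\tag{E}$$

A local minimum of $u$ is singular, because $N\cap\{u<u(x)\}$ is empty for small $N$. This proves **(1)**, **(2)** and **(4)**, and lets us work in $\mathbb R^n$ from now on.

## 3. The slice lemma

A *box* is a product $W\times C\subset\mathbb R^n\times(\mathbb R^n)^*$ of convex open sets, with $W$ in the domain of $f$. A *lens* in this box is a pair of $C^1$ functions $\phi\le\psi$ on a convex open set $V\subset W$ such that

- $d\phi$ and $d\psi$ take their values in $C$;
- $\phi=\psi$ outside a compact subset of $V$.

The *slice* of $f$ by this lens is the locally closed set $\{\phi<f\le\psi\}$. It is relatively compact in $V$.

**Lemma 1.** *Let $f$ be continuous. A box misses $\partial f$ if and only if all slices of $f$ by lenses in that box are null. Moreover, $\partial(-f)(x)=-\partial f(x)$ for all $x$.*

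**Proof.** *Step 1. If $W\times C$ misses $\partial f$, then all slices are null.*

Given a lens, put, for $0\le s\le1$,
$$\phi_s=\phi+s(\psi-\phi),\qquad K_s=\{f\le\phi_s\},\qquad U_s=\{f<\phi_s\}.$$
Since $C$ is convex, $d\phi_s$ takes its values in $C$. Thus every point of $K_s\setminus U_s$ is regular for $f-\phi_s$. Consequently, at every $x\in K_s$, the group $\varinjlim_{N\ni x}H^*(N\cap U_s)$ consists just of the constants $\mathbf k$.

For the inclusion $j:U_s\to K_s$, this says that $\mathbf k\to Rj_*\mathbf k$ is an isomorphism on stalks. Hence the restriction $H^*(K_s)\to H^*(U_s)$ is an isomorphism. By the five lemma,
$$M_s^q:=H^q(K_s,K_0)\cong H^q(U_s,U_0),$$
compatibly with restriction in $s$.

We show by induction on $q$, starting from $q=-1$, that $M_s^q=0$ for all $s$. Take $c\in M_b^q$. Let $a$ be the supremum of those $s\in[0,b]$ for which $c$ restricts to zero in $M_s^q$. The value $s=0$ is one of them.

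- The class $c$ vanishes in $M_a^q$. This is clear if $a=0$. Otherwise $U_a=\bigcup_{s<a}U_s$, and the ${\varprojlim}^1$ term in (F2) is zero by induction.
- If $a<b$, then $K_a=\bigcap_{s>a}K_s$. By (F1), $c$ vanishes in $M_s^q$ for some $s>a$, a contradiction.

So $a=b$ and $c=0$. In particular $H_c^*(K_1\setminus K_0)=M_1^*=0$, and $K_1\setminus K_0$ is the slice.

*Step 2. If all slices are null, then $W\times(-C)$ misses $\partial(-f)$.*

Let $x\in W$, and let $\psi$ be $C^1$ near $x$ with $d\psi(x)\in C$. Since the box is open, it suffices by (D) to show that $x$ is regular for $u=\psi-f$. Adding a constant to $\psi$, assume $u(x)=0$. Work on a ball $V\subset W$ about $x$ on which $d\psi\in C$.

Let $B\subset V$ be any open neighbourhood of $x$. Choose a smooth $\beta\ge0$ with compact support in $B$ and $\beta(x)>0$. Scale it down until $(\psi-\beta,\psi)$ is a lens. Its slice is
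$$\{0\le u<\beta\}=\{u<\beta\}\setminus\{u<0\}.$$
This set is null, so $H^*(\{u<\beta\},\{u<0\})=0$ by (F4).

The open set $N=B\cap\{u<\beta\}$ contains $x$, and $\{u<\beta\}=N\cup\{u<0\}$. Excision gives $H^*(N,N\cap\{u<0\})=0$. Since $B$ was arbitrary, $x$ is regular.

*Step 3. Closing the cycle.*

The complement of $\partial f$ is a union of boxes, so Steps 1 and 2 give $\partial(-f)(x)\subset-\partial f(x)$. Applying this to $-f$ gives equality. With this equality, Step 2 is the converse of Step 1. ∎

## 4. Proof of the theorem

**Proof of (5b).** Suppose $\xi\notin\partial g(x)$, and choose a box $W\times C$ about $(x,\xi)$ that misses $\partial g$. Let $W'\subset\mathbb R^m$ be a coordinate ball for the second variable. Take any lens $(\phi,\psi)$ in the box $(W\times W')\times(C\times(\mathbb R^m)^*)$, and project the slice of $f$ to $W'$. The fibre over $y$ is
$$\{\phi(\cdot,y)-h(y)<g\le\psi(\cdot,y)-h(y)\}.$$
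This is a slice of $g$ by a lens in $W\times C$, so it is null. By (F3) and Lemma 1, the larger box misses $\partial f$. Exchanging $g$ and $h$ finishes the proof.

**Proof of (5a).** We use (E), the symmetry in Lemma 1, and affine changes of coordinates. These leave only the case of a projection, $g(x,y)=f(x)$. Since $\partial 0=\{0\}$ at each point by (3b), proved independently below, (5b) gives $\partial g(x,y)\subset\partial f(x)\times\{0\}$.

Conversely, if $x$ is singular for $f-\phi$, then $(x,y)$ is singular for the same function regarded as a function of $(x,y)$. Indeed, multiplying a pair by a ball does not change its cohomology. Now apply (D).

The remaining items follow by placing $\partial f$ between the Fréchet and Clarke subdifferentials. Such bounds are known [V, J]; here they are quick consequences of (4) and Lemma 1. Put
$$f^\circ(x;v)=\limsup_{y\to x,\ t\downarrow0}\frac{f(y+tv)-f(y)}t\in[-\infty,\infty].$$

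**Lemma 2.** *Let $f$ be continuous near $x\in\mathbb R^n$.*

- *(i) If $f(y)\ge f(x)+\xi(y-x)+o(|y-x|)$, then $\xi\in\partial f(x)$.*
- *(ii) If $\xi\in\partial f(x)$, then $\xi(v)\le f^\circ(x;v)$ for every $v$.*

**Proof.** (i) By a translation and (E), assume $x=0$, $f(0)=0$ and $\xi=0$. Let $y_m$ minimize $f(y)+m|y|^2$ on a fixed small closed ball about $0$. Then $m|y_m|^2\le-f(y_m)$. This gives first $y_m\to0$, and then, by the hypothesis, $my_m\to0$. For large $m$, (4) and (E) give $(y_m,-2my_m)\in\partial f$. Since $\partial f$ is closed, it contains $(0,0)$.

(ii) Suppose $f^\circ(x;v)<c<\xi(v)$. Choose a ball $W$ about $x$ such that $f(y+tv)-f(y)\le ct$ whenever $t>0$ and $y,y+tv\in W$. Put $C=\{\eta:\eta(v)>c\}$.

For any lens in $W\times C$, both $f-\phi$ and $f-\psi$ decrease in the direction $v$. A line in this direction meets $V$ in an open interval, possibly empty. In that interval, $\{f\le\psi\}$ is a closed final segment and $\{f>\phi\}$ is an open initial segment. Their intersection is relatively compact in the interval, so it is empty or of the form $[a,b)$.

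By (F3), applied to the projection along $v$, the slice is null. Lemma 1 gives $\xi\notin\partial f(x)$. ∎

**Proof of (3a).** Part (i) gives the inclusion $\supset$. For $0<t\le1$, convexity gives $(f(y+tv)-f(y))/t\le f(y+v)-f(y)$. Hence $f^\circ(x;v)\le f(x+v)-f(x)$, and (ii) gives the inclusion $\subset$.

**Proof of (3b).** Part (i) gives $df(x)\in\partial f(x)$. Strict differentiability gives $f^\circ(x;v)=df(x)(v)$ for all $v$, so (ii) excludes every other covector.

**Proof of (6).** In a chart, the distance from $y$ to $y+tv$ is at most $\int_0^t\|v\|_{y+sv}\,ds$. Therefore $f^\circ(x;v)\le\kappa\|v\|_x$, and (ii) gives $\|\xi\|\le\kappa$.

The theorem is proved. ∎

## 5. The calculus rules

The other three results announced in the abstract of [V] now follow quickly.

**Corollary.**

- *(a) If continuous functions $f_i$ converge locally uniformly to $f$, then every neighbourhood of a point of $\partial f$ meets $\partial f_i$ for all large $i$.*
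- *(b) If $f$ is locally Lipschitz on $\mathbb R^n$ and $A$ is any $n\times n$ matrix, then $\partial(f\circ A)(x)\subset\partial f(Ax)\circ A$.*
- *(c) If $f$ and $g$ are locally Lipschitz, then $\partial f(x)\neq\emptyset$ and*
$$\partial(f+g)(x)\subset\partial f(x)+\partial g(x),\qquad \partial(fg)(x)\subset g(x)\,\partial f(x)+f(x)\,\partial g(x).$$

**Proof.** (a) Otherwise some small box $W\times C$ about the point misses $\partial f_i$ for infinitely many $i$. As in [V], we make the sequence monotone. Pass to a subsequence of these with $\sup_W|f_i-f|\le3^{-i}$, and subtract $2\cdot3^{-i}$ from $f_i$. Now $f_i$ increases to $f$ on $W$, and $\partial f_i$ is unchanged.

For any lens, the pairs $(\{f_i\le\psi\},\{f_i\le\phi\})$ have zero cohomology and decrease to $(\{f\le\psi\},\{f\le\phi\})$. By (F1) and Lemma 1 the box misses $\partial f$, a contradiction.

(b) Choose invertible matrices $A_i\to A$. By (a) and (5a), any $\xi\in\partial(f\circ A)(x)$ is a limit of covectors $\eta_i\circ A_i$, with $\eta_i\in\partial f(A_ix_i)$ and $x_i\to x$. The $\eta_i$ are bounded by (6). Any limit point $\eta$ lies in $\partial f(Ax)$ and satisfies $\xi=\eta\circ A$.

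(c) Work in a chart diffeomorphic to $\mathbb R^n$. Put $F(y,z)=f(y)+g(z)$ and $A(y,z)=(y,y)$. If $\xi\in\partial(f+g)(x)$, then $(\xi,0)\in\partial(F\circ A)(x,x)$ by (5a). By (b) and (5b), $\xi\in\partial f(x)+\partial g(x)$.

Taking $g=-f$ shows that $\partial f(x)\ne\emptyset$. Hence $\partial(\lambda f)(x)=\lambda\,\partial f(x)$ holds for $\lambda=0$ as well.

Finally, write
$$fg=g(x)f+f(x)g+r-f(x)g(x),\qquad r=(f-f(x))(g-g(x)).$$
The Lipschitz constant of $r$ on the ball of radius $\varepsilon$ about $x$ is $O(\varepsilon)$, so $\partial r(x)\subset\{0\}$ by (2) and (6). The sum rule now gives the Leibniz rule. ∎

**The degenerate cases of (5a).** For $f(x)=x^{1/3}$ on $\mathbb R$ we have $f^\circ(0;-1)=-\infty$, so $\partial f(0)=\emptyset$. Take $b=x=0$ and either $\lambda=0$ or $A=0$. The left side of (5a) is then $\{l\}$, while the right side is empty.

For singular $A$, equality can fail even for Lipschitz functions. Let $f(x_1,x_2)=\min(|x_1|,|x_2|)$ and $A(x_1,x_2)=(x_1,0)$, so that $f\circ A=0$. Since $df=(1,0)$ where $0<x_1<x_2$, closedness gives $(1,0)\in\partial f(0)$. But $(1,0)\circ A\neq0$.

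By (b) and (c), the inclusion $\subset$ in (5a) does hold for every $\lambda$ and every square matrix $A$ when $f$ is locally Lipschitz.

## Appendix. Lower semicontinuous functions

The axioms in [V] are stated for continuous functions, but $\partial f$ is defined there for every lower semicontinuous $f:X\to\mathbb R$. Items (1)–(6) hold in this generality too. Nothing above depends on this appendix.

In (3) and (6) the function is automatically continuous near the point. The same is true in (5a) when $\lambda<0$ and both $f$ and $g$ are lower semicontinuous. Items (1), (2) and (4), rule (E), and invariance under diffeomorphisms are immediate from $(*)$. The projection case of (5a) follows as before from (5b) and multiplication by a ball. So only (5b) needs an argument.

Say that $(x,\xi)$ *occurs at height $t$* if $(x,t;-\xi,1)\in SS(\mathbf k_E)$.

**Claim.** *No point of a box occurs at a height below $T$ if and only if all slices by lenses in that box with $\psi<T$ are null.*

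**Proof.** Put $K(\phi)=E\cap\{t\le\phi\}$ and $U(\phi)=E\cap\{t<\phi\}$. Sliding up to the graph of $\phi$ shows that the projection $K(\phi)\to\{f\le\phi\}$ is a homotopy equivalence. So a slice is null exactly when $H^*(K(\psi),K(\phi))=0$.

For "only if", run Step 1 with $K_s=K(\phi_s)$ and $U_s=U(\phi_s)$. The vanishing of $(*)$ for $\Phi=t-\phi_s$ is exactly the condition on stalks used there.

For "if", let $(x,d\phi(x))$ lie in the box, with $\phi(x)<T$. Choose a small bump $\beta$ as in Step 2, so that $\phi$ and $\psi=\phi+\beta$ form a lens near $x$ with $\psi<T$. The pairs $(K(\psi-1/i),K(\phi-1/i))$ have zero cohomology. They interleave with the open pairs $(U(\psi-1/i),U(\phi-1/i))$, so the restriction maps between the latter vanish in cohomology. By (F2), $H^*(U(\psi),U(\phi))=0$.

Excision gives $H^*(N\cap E,N\cap U(\phi))=0$ for $N=\{|t-\phi|<\beta\}$. These sets $N$ form a neighbourhood basis of $(x,\phi(x))$, so $(*)$ vanishes. ∎

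Now let $f(x,y)=g(x)+h(y)$ and $\xi\notin\partial g(x)$. Fix $T$, and let $\mu$ be a lower bound for $h$ on a ball $W'$ about $y$. The function $g$ is bounded below near $x$, and the microsupport is closed. By compactness, there is a box about $(x,\xi)$ in which no point occurs for $g$ at a height below $T-\mu$.

The fibre argument of Section 4, with the Claim in place of Lemma 1, shows that no covector $(\xi,\eta)$ at $(x,y)$ occurs for $f$ at a height below $T$. Since $T$ is arbitrary and the roles of $g$ and $h$ are symmetric, (5b) follows.

## References

- [AGHIV] T. Asano, S. Guillermou, V. Humilière, Y. Ike, C. Viterbo, *The $\gamma$-support as a micro-support*, arXiv:2211.13945.
- [GV] S. Guillermou, C. Viterbo, *The singular support of sheaves is $\gamma$-coisotropic*, arXiv:2203.12977.
- [H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
- [I] A. D. Ioffe, *On the theory of subdifferentials*, Adv. Nonlinear Anal. 1 (2012), 47–120.
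- [J] B. Jubin, *A microlocal characterization of Lipschitz continuity*, arXiv:1611.04644.
- [KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
- [M] J. Milnor, *On axiomatic homology theory*, Pacific J. Math. 12 (1962), 337–341.
- [S] E. Spanier, *Algebraic Topology*, McGraw-Hill, 1966.
- [V] N. Vichery, *Homological differential calculus*, arXiv:1310.4845.
- [Z] B. Zhang, *Non-linear microlocal cut-off functors*, arXiv:2406.02725.
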